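\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cla}{Claim}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\ee}{\mathrm e}

\begin{document}

\title{Exact stability results on matchings in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a $k$-graph on $n$ vertices with matching number $\nu(H)\le s$ and vertex cover number $\tau(H)>s$. Frankl and Kupavskii conjectured the maximum number of edges of $H$, and Guo, Lu and Mao confirmed their conjecture when $k=3$ and $n$ is sufficiently large. We show that either one of these two hypotheses is enough: the conjecture holds for $k=3$ and all $n,s$, and it holds for all $k\ge3$ and all $s$ once $n$ exceeds an absolute constant. For large $n$ we prove more than was conjectured. Using a recent theorem of Ling, we determine the maximum size of a $k$-graph with $\nu(H)\le s$ that is contained in neither of the two extremal graphs of the Erd\H os Matching Conjecture.
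\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ on a set $V$ is a family of $k$-subsets of $V$, called \emph{edges}. We write $e(H)$ or $|H|$ for its number of edges, $\nu(H)$ for the largest number of pairwise disjoint edges, and $\tau(H)$ for the least size of a vertex set meeting all edges. Put $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,\dots,b\}$. Given $n,k,s$, we always write
\[
N:=k(s+1)-1,\qquad t:=n-N.
\]
For $1\le i\le k$ let $A^k_i(n,s):=\{e\in\binom{[n]}k:|e\cap[(s+1)i-1]|\ge i\}$. None of these graphs has $s+1$ disjoint edges. The first, $H^k_{n,s}:=A^k_1(n,s)$, consists of the $k$-sets meeting $[s]$. The last, $D^k_{n,s}:=A^k_k(n,s)$, is the complete $k$-graph on $[N]$.

The Erd\H os Matching Conjecture \cite{E65} asserts that one of these two has the most edges among all $k$-graphs with $\nu\le s$. It was proved for $k=2$ by Erd\H os and Gallai \cite{EG}. For $k=3$ it was proved by \L uczak and Mieczkowska \cite{LM} when $n$ is large and by Frankl \cite{F17} in general. Recently Chi, Sun and Wang \cite{CSW} settled the case of fixed $k$ and large $s$, and then the dependence on $k$ was removed.

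\begin{thm}[Iarovikova et al.\ \cite{IKK}; Ling \cite{Ling}]\label{emc}
There is an absolute constant $n_1$ such that every $k$-graph $H$ on $n\ge\max\{n_1,k(s+1)\}$ vertices with $\nu(H)\le s$ satisfies $e(H)\le\max\{|H^k_{n,s}|,|D^k_{n,s}|\}$.
\end{thm}

We study the corresponding problem of Hilton--Milner type. Let $S:=[s+1,s+k]$, and let $HM^k_{n,s}$ consist of $S$, the $k$-sets meeting $[s-1]$, and the $k$-sets that contain $s$ and meet $S$. Thus
\[
|HM^k_{n,s}|=\binom nk-\binom{n-s}k-\binom{n-s-k}{k-1}+1 .
\]

\begin{conj}[Frankl and Kupavskii \cite{FK19}]\label{fk}
Let $k\ge3$, $s\ge 1$ and $n\ge N$. If $H$ is a $k$-graph on $[n]$ with $\nu(H)\le s<\tau(H)$, then
\[
e(H)\le\max\{|A^k_2(n,s)|,\dots,|A^k_k(n,s)|,|HM^k_{n,s}|\}.
\]
\end{conj}

The case $s=1$ is the theorem of Hilton and Milner \cite{HM}. Bollob\'as, Daykin and Erd\H os \cite{BDE} proved the bound for $n>2k^3s$. Frankl and Kupavskii \cite{FK19} proved it for $n\ge(s+\max\{25,2s+2\})k$, and for $n\ge(2+o(1))sk$ as $s\to\infty$. For triple systems the following is known.

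\begin{thm}[Guo, Lu and Mao \cite{GLM}]\label{glm}
If $n\ge3s+2$ is sufficiently large, then every $3$-graph $H$ on $[n]$ with $\nu(H)\le s<\tau(H)$ has at most $\max\{|HM^3_{n,s}|,|D^3_{n,s}|\}$ edges.
\end{thm}

Further stability results for fixed $k$ and large $n$ appear in the recent preprint \cite{AR}, and rainbow versions are studied in \cite{RHM}. Our first result settles the $3$-uniform case completely.

\begin{thm}\label{main3}
Let $s\ge1$ and $n\ge3s+2$. If $H$ is a $3$-graph on $[n]$ with $\nu(H)\le s<\tau(H)$, then
\[
e(H)\le\max\{|HM^3_{n,s}|,\ |A^3_2(n,s)|,\ |D^3_{n,s}|\}.
\]
\end{thm}

\noindent\textbf{Remark:} The middle term is needed. For $n=10$ and $s=2$ the three terms are $55$, $60$ and $56$.

\medskip
Our second result concerns all uniformities. When $D^k_{n,s}$ is extremal, Conjecture \ref{fk} adds nothing to the Erd\H os Matching Conjecture, because $\tau(D^k_{n,s})>s$. We therefore exclude the subgraphs of $D^k_{n,s}$ as well, by asking for more than $N$ non-isolated vertices. Two further constructions then appear. Let $k\ge3$, $s\ge2$ and $t\ge1$, and put
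\[
E^k_1(n,s):=\binom{[N-1]}k\cup\Big\{e\in\binom{[n]}k:1\in e,\ |e\setminus[N-1]|=1\Big\}.
\]
For $s\ge3$, obtain $E^k_2(n,s)$ from $D^k_{n,s}$ by deleting the edges that contain $N$ and avoid $[k-1]$, and adding $[k-1]\cup\{v\}$ for all $v>N$. For $s=2$, delete instead the edges that avoid $[k]$, and add $P\cup\{v\}$ for all $P\in\binom{[k]}{k-1}$ and $v>N$. Both graphs satisfy $\nu\le s<\tau$ and have no isolated vertex. Their sizes are
\[
|E^k_1(n,s)|=\binom{N-1}k+(t+1)\binom{N-2}{k-2},\qquad
|E^k_2(n,s)|=\binom Nk-\binom{ks-1}{k-1}+\begin{cases}kt,&s=2,\\ t,&s\ge3.\end{cases}
\]

\begin{thm}\label{maink}
There is an absolute constant $n_0$ with the following property. Let $k\ge3$, $s\ge2$ and $n\ge n_0$. If $H$ is a $k$-graph on $[n]$ with $\nu(H)\le s<\tau(H)$ and with at least $k(s+1)$ non-isolated vertices, then
\[
e(H)\le\max\{|HM^k_{n,s}|,\ |E^k_1(n,s)|,\ |E^k_2(n,s)|\}.
\]
If moreover $t>s$, then $e(H)\le|HM^k_{n,s}|$.
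\end{thm}

The bound is sharp for all these $n,k,s$, since the three graphs satisfy the hypotheses. The question for graphs without isolated vertices, and constructions of this type, go back to Frankl \cite{F20}. Guo and Lu \cite{GL} answered that question when $k$ is fixed, $s$ is large and $n/(ks)$ is sufficiently close to $1$.

\begin{cor}\label{cor}
Let $k\ge3$, $s\ge1$ and $n\ge\max\{n_0,N\}$. Every $k$-graph $H$ on $[n]$ with $\nu(H)\le s<\tau(H)$ satisfies $e(H)\le\max\{|HM^k_{n,s}|,|D^k_{n,s}|\}$.
\end{cor}

We do not prove Conjecture \ref{fk} in full. It remains open for finitely many triples $(n,k,s)$, all with $k\ge4$, and we do not compute $n_0$. The proof of Theorem \ref{main3} is elementary. The proof of Theorem \ref{maink} relies on Theorem \ref{emc} and on Ling's linear stability theorem (Theorem \ref{ling} below), both from recent preprints.

For $W\subseteq V$, let $H[W]$ be the subgraph induced on $W$, and let $H-W:=H[V\setminus W]$. The \emph{link} of a vertex $v$ is $\{e\setminus\{v\}:v\in e\in H\}$, and its size is $d_H(v)$. The \emph{density} of $H$ in $W$ is $e(H[W])/\binom{|W|}k$; if $W$ is not mentioned, it is the whole vertex set.

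Section 2 reduces both theorems to stable graphs, and Section 3 proves Theorem \ref{main3}. Section 4 collects tools for general $k$. Sections 5 and 6 treat graphs close to $H^k_{n,s}$ and to $D^k_{n,s}$, and Section 7 deduces Theorem \ref{maink} and Corollary \ref{cor}.

\section{Shifting}

For $i<j$, the \emph{shift} $S_{ij}$ replaces $j$ by $i$ in each edge that contains $j$ but not $i$, unless the resulting set is already an edge. Shifts preserve $e(H)$ and do not increase $\nu(H)$ (see \cite{F87}). Repeated shifting ends with a \emph{stable} graph, that is, one fixed by all shifts. Write $e\preceq f$ if, for every $i$, the $i$th smallest element of $e$ is at most that of $f$. The edge set of a stable graph is closed downwards under $\preceq$. Note also that a stable subgraph of $H$ is a subgraph of every $S_{ij}(H)$.

Shifting may destroy our other hypotheses. The next lemma repairs this; arguments like that of part (i) appear in \cite{FF,FK19}.

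\begin{lm}\label{reduce}
Let $k\ge3$ and $t\ge1$, and let $H$ be a $k$-graph on $[n]$ with $\nu(H)\le s<\tau(H)$.
\begin{enumerate}
\item[(i)] There is a stable $H'$ on $[n]$ with $e(H')\ge e(H)$ and $\nu(H')\le s<\tau(H')$.
\item[(ii)] Suppose that $s\ge2$, that $H$ has more than $N$ non-isolated vertices and that $e(H)>|E^k_1(n,s)|$. Then there is a stable $H'\not\subseteq D^k_{n,s}$ with $e(H')\ge e(H)$ and $\nu(H')\le s$, such that $\tau(H')>s$ or $H'\subseteq\binom{[N+1]}k$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) Apply shifts as long as $\tau>s$ is preserved. We are done unless we reach a graph $H$ such that some $S_{ij}(H)$ has a cover $W$ of size $s$. Then $W$ meets $\{i,j\}$, and $W\cup\{i,j\}$ covers $H$. So $\tau(H)=s+1$, and after relabelling $[s+1]$ is a minimum cover. Each $v\in[s+1]$ lies in an edge that meets $[s+1]$ only in $v$.

Add all $k$-sets with at least two vertices in $[s+1]$. None of them can occur in a matching of size $s+1$, so still $\nu\le s$. Now shift inside $[s+2,n]$ for as long as possible. Afterwards $\{v\}\cup[s+2,s+k]$ is an edge for every $v\in[s+1]$. Hence the graph contains
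\[
\binom{[s+k]}k\cup\Big\{e\in\binom{[n]}k:|e\cap[s+1]|\ge2\Big\}.
\]
This subgraph is stable, has cover number greater than $s$, and has no isolated vertex. It survives all further shifts, which produce $H'$.

(ii) Apply shifts as long as $\tau>s$ and more than $N$ vertices are non-isolated. If the first property is about to fail, the construction in (i) gives $H'$. So suppose that $S_{ij}$ would destroy the second. Then $H$ has exactly $N+1$ non-isolated vertices, including $i$ and $j$. Moreover, no edge contains both $i$ and $j$, and their links are disjoint.

Relabel so that the non-isolated vertices form $[N+1]$ and $\{i,j\}=\{N,N+1\}$. Then
\[
e(H[[N-1]])>|E^k_1(n,s)|-\binom{N-1}{k-1}\ge\binom{N-2}k.
\]
After shifting inside $[N-1]$ for as long as possible, $[k-1]\cup\{v\}$ is therefore an edge for every $v\in[k,N+1]$. These edges form a stable subgraph, so further shifts produce $H'$.
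\end{proof}

Frankl \cite{F13} proved that every uniform hypergraph $G$ satisfies $e(G)\le\nu(G)|\partial G|$, where $\partial G$ consists of the sets obtained by deleting one vertex from an edge. If $G$ is stable with first vertex $v$, then $\partial(G-\{v\})$ lies in the link of $v$. This gives the following.

\begin{lm}\label{shadow}
A stable graph $G$ with first vertex $v$ satisfies $e(G)\le(\nu(G)+1)d_G(v)$.
\end{lm}

\section{The $3$-uniform case}

For $s\ge5$, the next lemma is stated by Frankl as a by-product of his proof of the Erd\H os Matching Conjecture for $k=3$ (\cite{F17}, Theorem 13.1 of the arXiv version). We use his framework, namely the pair $\{1,d\}$ below and the counting along a fixed matching. Three local inequalities then give a short proof that is valid for every $s$.

\begin{lm}\label{one}
Let $s\ge1$ and $n\ge3s+3$. If $H$ is a stable $3$-graph on $[n]$ with $\nu(H)=\nu(H-\{1\})=s$, then $e(H)\le\max\{|A^3_2(n,s)|,|D^3_{n,s}|\}$.
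\end{lm}

\begin{proof}
By stability $H[[2,3s+1]]$ has a perfect matching. So $\{1,3s+2,3s+3\}\notin H$, and no edge has two vertices outside $[3s+1]$. Extend $H[[3s+3]]$ to a maximal stable $3$-graph $F$ on $[3s+3]$ with no perfect matching. Let $G$ be the link of $3s+3$ in $F$, and let $M$ be the set of triples in $[3s+2]$ that are not in $F$. Then
\begin{equation}\label{count}
e(H)\le\binom{3s+2}3-|M|+t|G|.
\end{equation}
We write $xy$ for $\{x,y\}$, and similarly for triples. Let $d\ge2$ be least with $1d\notin G$; thus $d\le3s+2$. Call a vertex \emph{heavy} if it is smaller than $d$. Both ends of every pair of $G$ are heavy, and $1x\in G$ for every heavy $x\ne1$.

Choose a $\preceq$-minimal non-edge $e\preceq\{1,d,3s+3\}$ of $F$. Then $F\cup\{e\}$ is stable, so by maximality $F-e$ has a perfect matching. The increasing bijection from $[3s+3]\setminus e$ to $[3s+2]\setminus\{1,d\}$ increases no vertex. Hence the latter set splits into $s$ edges of $F$, which we call \emph{blocks}.

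Call the pairs of $G$ and the edges of $F[[3s+2]]$ \emph{members}. There are no $s+1$ disjoint members, because the pairs among them could be completed by the unused vertices of $[3s+3]$. Consequently,
\begin{equation}\label{local}
\text{the union of $\{1,d\}$ and $r$ blocks never contains $r+1$ disjoint members.}
\end{equation}
For distinct blocks $A,B,C$, let $m_A$, $m_{AB}$, $m_{ABC}$ count the triples of $M$ that meet exactly the indicated blocks. Define $g_A$ and $g_{AB}$ in the same way for the pairs of $G$. Write $A=\{a_1<a_2<a_3\}$, and likewise for $B$ and $C$.

\begin{cla}\label{c1}
$g_A\le3$ and $m_A\ge g_A$.
\end{cla}

The pairs counted by $g_A$ lie in the $4$-set $A\cup\{1\}$, and they intersect each other by \eqref{local}. Their complements in $A\cup\{1,d\}$ lie in $M$, again by \eqref{local}.

\begin{cla}\label{c2}
$g_{AB}\le4$, and $m_{AB}\ge6+g_{AB}$ unless $g_A=g_B=g_{AB}=0$.
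\end{cla}

The set $\{(i,j):a_ib_j\in G\}$ is closed downwards. If $a_1b_3\in G$, then $a_2b_1\notin G$, since these two pairs and $1b_2$ would violate \eqref{local}. So the pairs between $A$ and $B$ are then exactly $a_1b_1,a_1b_2,a_1b_3$. We call this configuration, or its mirror image, a \emph{line}. If there is no line, all pairs between $A$ and $B$ join $\{a_1,a_2\}$ to $\{b_1,b_2\}$. Thus $g_{AB}\le4$.

If one of $g_A,g_B,g_{AB}$ is positive, we may assume that $a_1$ is heavy, so $1a_1\in G$. For $\{i,i'\}=\{2,3\}$ and $j\in[3]$, one of the triples $da_ib_j$ and $\{a_{i'}\}\cup(B\setminus\{b_j\})$ lies in $M$. This gives $m_{AB}\ge6$.

If $g_{AB}\ge1$, then also $1b_1\in G$. For $\{j,j'\}=\{2,3\}$, one of $da_1b_j$ and $a_2a_3b_{j'}$ lies in $M$. These triples are new, so $m_{AB}\ge8$. This settles $g_{AB}\le2$.

Suppose that there is a line, say $a_1b_3\in G$. For each $j$, the set $\{1,a_1\}\cup(B\setminus\{b_j\})$ splits into two pairs of $G$. Hence $da_2b_j,da_3b_j,a_2a_3b_j\in M$, and $m_{AB}\ge9$.

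Finally, suppose that $g_{AB}\ge3$ and there is no line. Then $G$ contains the $5$-cycle $1,a_2,b_1,a_1,b_2$, and any four of its vertices split into two pairs of $G$. So every triple in $A\cup B\cup\{1,d\}$ with at least two vertices in $\{a_3,b_3,d\}$ lies in $M$. Ten of these triples meet both blocks. This proves Claim \ref{c2}.

\begin{cla}\label{c3}
$m_{ABC}\ge\frac7{12}g$, where $g:=g_{AB}+g_{AC}+g_{BC}$.
\end{cla}

Abbreviate $a_ib_jc_l$ to $(ijl)$. Call this triple \emph{special} if its union with $\{1,d\}$ contains two disjoint members. Say that two triples \emph{conflict} if they partition $A\cup B\cup C$ together with a special triple. By \eqref{local}, one of any two conflicting triples lies in $M$.

The set $\{1,d,c_1\}$ always contains a member: either $c_1$ is heavy and $1c_1\in G$, or $1dc_1\preceq C$. Hence $(ij1)$ is special whenever $a_ib_j\in G$, and symmetrically for the other two pairs of blocks.

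If $g\ge1$, then $(111)$ is special, and $\{2,3\}^3$ splits into four conflicting pairs. So $m_{ABC}\ge4$, which settles $g\le6$.

Suppose that there is a line, say $a_1b_3\in G$. Then every $(1j1)$ is special. Reading $j$ modulo $3$, the triple $(2,j,2)$ conflicts with $(3,j+1,3)$, and $(2,j,3)$ conflicts with $(3,j+1,2)$. Thus $m_{ABC}\ge6$. Also $g_{AB}=3$, and $g_{BC}\le3$ because $1b_3,b_1c_1,b_2c_2$ cannot all lie in $G$. So $g\le10$, and the claim holds.

Now suppose that there is no line and $g\ge7$. We may assume that $g_{AB}\ge3$. Then $(111)$, $(211)$ and $(121)$ are special, and we have six disjoint conflicting pairs:
\[
(333),(222);\quad(133),(322);\quad(323),(132);\quad(332),(123);\quad(313),(232);\quad(233),(312).
\]
This settles $g\le10$. If $g\in\{11,12\}$, then $g_{AC}\ge3$, so $(112)$ is special and $(331),(223)$ is a seventh pair. This proves Claim \ref{c3}.

\medskip
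Put
\[
\alpha:=\frac{13s+6}{8s+4},\qquad\beta:=\frac{7s+4}{12s+6},\qquad\lambda:=\frac{(s+1)(7s+2)}{12s+6}.
\]
Then $\alpha\ge1$, $4\alpha+6\beta=10$ and $1+(s-1)\beta=\alpha+\frac7{12}(s-2)=\lambda$. Since
\[
\alpha g_{AB}+\beta(g_A+g_B)\le10-\alpha(4-g_{AB})\le6+g_{AB},
\]
Claim \ref{c2} gives $m_{AB}\ge\alpha g_{AB}+\beta(g_A+g_B)$ in all cases. Summing this and Claims \ref{c1} and \ref{c3} over the unordered sets of blocks, we obtain
\[
|M|\ge\big(1+(s-1)\beta\big)\sum g_A+\Big(\alpha+\frac{7(s-2)}{12}\Big)\sum g_{AB}=\lambda|G|.
\]
Moreover $|G|\le3s+4\binom s2=\binom{2s+1}2$. If $t\le\lambda$, then \eqref{count} gives $e(H)\le\binom{3s+2}3$. If $t>\lambda$, it gives
\[
e(H)\le\binom{3s+2}3+(t-\lambda)\binom{2s+1}2=\binom{2s+1}3+(n-2s-1)\binom{2s+1}2=|A^3_2(n,s)|.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main3}.}
The case $n=3s+2$ is trivial. So let $m:=n-s\ge2s+3$. By Lemma \ref{reduce}(i) we may assume that $H$ is stable. Let $u\in[s]$ be least such that $H':=H-[s-u]$ has $\nu(H')\le u$. After its first vertex is deleted, $H'$ still has a matching of size $u$. For $u>1$ this follows from the choice of $u$, and for $u=1$ from $\tau(H)>s$.

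The graph $H'$ has $m+u\ge3u+3$ vertices. By Lemma \ref{one}, it has at least $\min\{p(u),q(u)\}$ non-edges, where
\begin{align*}
p(u)&:=\binom{m+u}3-|A^3_2(m+u,u)|=\frac{(m-u-1)(m-u-2)(m+5u)}6,\\
q(u)&:=\binom{m+u}3-\binom{3u+2}3.
\end{align*}
Regard $p$ and $q$ as functions of a real variable $1\le u\le s$. The function $p$ is a product of positive linear functions, so it is log-concave. Next,
\[
6q'(u)=3(m+u-1)^2-9(3u+1)^2+2
\]
is a concave quadratic that is positive at $0$. So for $u\ge0$ the function $q$ first increases and then decreases. Hence both functions take their minimum at $u=1$ or $u=s$.

Also $q(1)-p(1)=3m-15\ge0$. Therefore $H$ has at least $\min\{p(1),p(s),q(s)\}$ non-edges. These three numbers count the non-edges of $HM^3_{n,s}$, $A^3_2(n,s)$ and $D^3_{n,s}$, respectively.\qed

\section{Tools for general uniformity}

From now on we consider sequences of triples $(n,k,s)$ with $n\to\infty$, $k\ge3$, $s\ge2$ and $t\ge1$. Both $k$ and $s$ may vary. Asymptotic notation refers to the sequence, and we pass to subsequences freely. We abbreviate
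\[
\cA:=H^k_{n,s},\quad\cD:=D^k_{n,s},\quad L:=\binom{n-s-k}{k-1},\quad L':=\binom{ks-1}{k-1},\quad U:=\binom{N-1}{k-1}=\frac kN|\cD|.
\]

\begin{thm}[Ling {\cite[Theorem 1.3]{Ling}}]\label{ling}
There are absolute constants $K$ and $C_0$ with the following property. Let $k,s\ge2$, $k+s\ge K$ and $n\ge k(s+1)$. For every $k$-graph $H$ on $[n]$ with $\nu(H)\le s$ there is a copy $T$ of $\cA$ or of $\cD$ on $[n]$ such that
\[
|H\triangle T|\le C_0\big(\max\{|\cA|,|\cD|\}-e(H)\big).
\]
\end{thm}

This is the case of Ling's rainbow theorem in which all $s+1$ families equal $H$. There the distance is truncated at $\max\{|\cA|,|\cD|\}$, which affects the constant by a factor of at most $2$. If $H$ is stable, then shifting $T$ does not decrease $|H\cap T|$, so we may take $T=\cA$ or $T=\cD$.

\begin{thm}[Shi, Frankl and Qian \cite{SFQ}]\label{sfq}
Let $r\ge2$ and $v\ge2b$. Let $F_1,\dots,F_r$ be non-empty $b$-graphs on $[v]$ such that every edge of $F_i$ meets every edge of $F_j$ whenever $i\ne j$. Then
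\[
\sum_{i=1}^re(F_i)\le\max\Big\{\binom vb-\binom{v-b}b+r-1,\ r\binom{v-1}{b-1}\Big\}.
\]
\end{thm}

\begin{lm}\label{est}
\begin{enumerate}
\item[(i)] $|\cA|\le\frac78\binom nk$ and $1-\frac t{s+1}\le|\cD|/\binom nk\le\exp(-\frac t{s+1+t})$. This part holds for all $k\ge2$ and $s\ge0$.
\item[(ii)] If $|\cA|\ge0.995|\cD|$, then $t\ge\max\{2,(s+1)/9\}$.
\item[(iii)] If $t>s$, or if $t\ge0.55s$ and $s$ is sufficiently large, then $|\cA|\ge1.03|\cD|$.
\item[(iv)] If $t\le s$, then $L\le L'\le\ee L$, $\binom nk\le\ee^{t/s}|\cD|$ and $L'=o(|\cD|)$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) For $s\ge1$ we have $k/(n-s+1)\le2/(s+3)$. So a random $k$-set avoids $[s]$ with probability at least $(1-\frac2{s+3})^s>\ee^{-2}>\frac18$. It avoids the last $t$ vertices with probability between $1-kt/n$ and $\ee^{-kt/n}$.

(ii) Part (i) gives $t\ge(s+1)/9$. If $t=1$, then $s\le8$ and $|\cD|=s\binom{n-1}{k-1}$. Hence $|\cA|\le|\cD|-\binom{n-2}{k-2}\le\frac{107}{108}|\cD|$, a contradiction.

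(iii) Put $z:=t-(s-1)/2\ge0$. By convexity,
\[
|\cA|=\sum_{j=1}^s\binom{n-j}{k-1}\ge s\binom{N-1+z}{k-1}\ge sU\Big(1+\frac{z(k-1)}N\Big)\ge\frac s{s+1}\Big(1+\frac{2z}{3(s+1)}\Big)|\cD|.
\]
The coefficient of $|\cD|$ is at least $28/27$ if $t\ge s+1$. For $t=0.55s$ it tends to $31/30$ as $s\to\infty$.

(iv) We have $L=\binom{s(k-1)-1+t}{k-1}$. Raising the upper argument by one multiplies this by at most $1+\frac1{s-1}$, and $s-t$ such steps lead to $L'$. Next, $\binom nk/|\cD|\le(1+\frac t{ks})^k$. Finally, $L'/|\cD|\le s^{-1}\ee^{-(k-1)^2/N}$. This tends to $0$, because $t\le s$ forces $k+s\to\infty$.
\end{proof}

The next three lemmas compare a graph with the subgraphs obtained by deleting sets of vertices. The first is the standard spectral bound for bipartite Kneser graphs. Such bounds were applied to the matching problem in \cite{FK22}.

\begin{lm}\label{var}
Let $B$ be a $b$-graph of density $\beta$ on $v\ge a+b$ vertices, and let $P$ be a uniformly random $a$-set. The density of $B-P$ has mean $\beta$ and variance at most $\beta ab/((v-a)(v-b))$.
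\end{lm}

\begin{proof}
The functions on $b$-sets split into the orthogonal eigenspaces of the Johnson scheme. The $i$th eigenspace is spanned by the products $\prod_{h\le i}(\mathbf 1_{x_h\in Q}-\mathbf 1_{y_h\in Q})$ with distinct $x_h,y_h$. Averaging over the $b$-sets $Q$ disjoint from $P$ turns such a product into the same product in $P$, multiplied by $(-1)^i(b)_i/(v-a)_i$, where $(\cdot)_i$ is the falling factorial. The adjoint acts in the same way with $a$ and $b$ exchanged. So the squared singular values are $(a)_i(b)_i/((v-a)_i(v-b)_i)$, and among $i\ge1$ the largest occurs at $i=1$.
\end{proof}

\begin{lm}\label{groups}
Let $B$ be a $b$-graph of density $\beta$. Let $W_1,\dots,W_q$ be disjoint vertex sets of equal size, each avoided by a random $b$-set with probability $\pi>0$. If every $B-W_i$ has density at least $\delta$, then $\delta\le2\beta+\pi^{-1}(\ee/4)^{\pi q}$.
\end{lm}

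\begin{proof}
Let $Z$ count the sets $W_i$ avoided by a random $b$-set. Any $h$ of them are all avoided with probability at most $\pi^h$. Hence $\mathbb E2^Z\le(1+\pi)^q$, and so $\mathbb P(Z>2\pi q)\le(\ee/4)^{\pi q}$. It follows that $\pi q\delta\le\mathbb E(Z\mathbf 1_B)\le2\pi q\beta+q(\ee/4)^{\pi q}$.
\end{proof}

\begin{lm}\label{few}
Suppose that $k^2/n\to\infty$. Put $w:=n/k$, and let $\{a,b\}=\{k-1,k\}$. Let $G$ be a non-empty $a$-graph and $B$ a $b$-graph on $V\subseteq[n]$. Suppose that every edge of $G$ is disjoint from at least $\Lambda>0$ edges of $B$, where $e(B)=O(\Lambda)$ and $\binom{|V|-a}b=O(w\Lambda)$. Then $n^3e(G)=o(L)$.
\end{lm}

\begin{proof}
Fix a constant $0<\eta<1$ with $\eta\,e(B)\le\Lambda/2$. Let $B^*$ consist of the edges of $B$ that are disjoint from at least $\eta\,e(G)$ edges of $G$. By counting disjoint pairs, some edge of $G$ is disjoint from at least $\Lambda/2$ edges of $B^*$.

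Put $j:=\lceil2w\log(2\ee/\eta)\rceil$, and note that $j=O(w)=o(k)$. Let $i\ge0$ be largest such that some $W\subseteq V$ of size $a+ij$ is avoided by at least $(\eta/2)^i\Lambda/2$ edges of $B^*$. The number of all $b$-sets avoiding $W$ is at most
\[
\binom{|V|-a}b\ee^{-ijb/n}\le O(w\Lambda)\Big(\frac{\eta}{2\ee}\Big)^i.
\]
Since $w\ge3$, this gives $i=O(\log w)$.

At least $\eta\,e(G)/2$ edges of $G$ have fewer than $j$ vertices outside $W$. Otherwise every edge of $B^*$ would be disjoint from at least $\eta\,e(G)/2$ edges of $G$ having $j$ or more vertices outside $W$. One of the latter would be disjoint from an $\eta/2$ fraction of the edges of $B^*-W$. Adding $j$ of its vertices to $W$ would contradict the choice of $i$. Hence
\[
e(G)\le\frac2\eta\binom{|W|}{a-j}\binom nj .
\]
Put $z:=|W|-a+j=O(w\log w)=o(k\log w)$. For every fixed $0<\theta<1$, the first binomial coefficient is at most $(1+\theta)^{k+z}\theta^{-z}$, so it is $w^{o(k)}$. The second is at most $(\ee k)^j=w^j(\ee k/w)^j=w^{o(k)}$. Also $n\le k^2=w^{o(k)}$. On the other hand, $n-s-k\ge(k-1)(w-1)$, so $L\ge(w-1)^{k-1}\ge w^{(k-1)/2}$.
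\end{proof}

\section{Graphs close to $H^k_{n,s}$}

We work with the nested links of the vertices $1,\dots,s$ and with random matchings, as in \cite{F13,FK19}.

\begin{lm}\label{cover}
Let $t\ge\max\{2,(s+1)/9\}$, and let $H$ be a stable $k$-graph on $[n]$ with $\nu(H)\le s<\tau(H)$ and $|\cA\setminus H|=O(L)$. Then $e(H)\le|HM^k_{n,s}|$ for all sufficiently large $n$.
\end{lm}

\begin{proof}
Suppose that the conclusion fails along a subsequence. Put $X:=[s+1,n]$, $G:=H[X]$ and $g:=e(G)\ge1$. For $i\in[s]$ let
\[
B_i:=\Big\{P\in\binom X{k-1}:P\cup\{i\}\notin H\Big\},\qquad\text{and put}\quad\ell:=\sum_{i=1}^s|B_i|.
\]
By stability $B_1\subseteq\dots\subseteq B_s$. We have $\ell=O(L)$. Since $e(H)\le|\cA|-\ell+g$, we also have
\begin{equation}\label{lg}
\ell<L+g-1.
\end{equation}
Let $f\in G$ and $Y:=X\setminus f$. Then $|Y|=s(k-1)-1+t\ge n/3$ and $\binom{|Y|}{k-1}=L$. As $\nu(H)\le s$,
\begin{equation}\label{rain}
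\text{if $P_1,\dots,P_s$ are disjoint $(k-1)$-subsets of $Y$, then $P_i\in B_i$ for some $i$.}
\end{equation}

\begin{cla}\label{c4}
Let $0\le r<s$, and let $Z$ be obtained from $Y$ by deleting $r$ disjoint $(k-1)$-sets that are not in $B_s$. If $|Z|\ge n_1$, then $B_{s-r}$ has density at least $1/20$ in $Z$.
\end{cla}

By \eqref{rain}, the set $Z$ does not contain $s-r$ disjoint $(k-1)$-sets outside $B_{s-r}$. Since $|Z|=(s-r)(k-1)-1+t$, Theorem \ref{emc} and Lemma \ref{est}(i) apply with uniformity $k-1$. They bound the density of the sets outside $B_{s-r}$ by $\max\{7/8,\ee^{-1/10}\}<19/20$.

\medskip
\noindent\textbf{Case 1.} $k^2/n\to\infty$.

By Claim \ref{c4} with $r=0$, Lemma \ref{few} applies to $G$ and $B_s$ with $\Lambda=L/20$. So $n^3g=o(L)$.

Give each $P\in\binom X{k-1}$ the weight $b(P):=|\{i:P\in B_i\}|$. The total weight is $\ell$. Applying \eqref{rain} to the $s$ cyclic shifts of $(P_1,\dots,P_s)$ gives
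\begin{equation}\label{weight}
b(P_1)+\dots+b(P_s)\ge s.
\end{equation}
By averaging, the sets avoiding any given edge of $G$ have total weight at least $L$. In particular $\ell\ge L$, so $g\ge2$ by \eqref{lg}. By stability, $G$ contains $S$ and also an edge through $x:=s+k+1$. Hence, by \eqref{lg}, the sets containing $x$ have total weight less than $g$.

Take $Y=X\setminus S$ and $\rho:=(k-1)/|Y|$. Choose disjoint $(k-1)$-sets $P_1,\dots,P_s\subseteq Y$ uniformly at random subject to $x\in P_1$. Taking expectations in \eqref{weight}, we get
\[
s\le\frac g{\rho L}+\frac{(s-1)(L+g)}{(1-\rho)L}\le\frac{s-1}{1-\rho}+\frac{2ng}L .
\]
But $s-\frac{s-1}{1-\rho}\ge1-s\rho=(t-1)/|Y|\ge1/n$. So $L\le2n^2g$, a contradiction.

\medskip
\noindent\textbf{Case 2.} $k^2=O(n)$.

Now a random $(k-1)$-subset of $X$ or of $Y$ avoids any given $O(k)$ vertices with probability bounded away from $0$. In particular $\binom{|X|}{k-1}=O(L)$.

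We first show that, for any $f\in G$, the set $Y$ contains only $O(1)$ disjoint $(k-1)$-sets outside $B_s$. Fix a constant integer $r>80\ell/L$. Suppose that there are $qr$ such sets, with $q\ge1$; then $r<s$ by \eqref{rain}. Split them into $q$ groups of size $r$, with unions $W_1,\dots,W_q$. The density of $B_{s-r}$ is at most $\ell/(rL)<1/80$ in $Y$, and it is at least $1/20$ in each $Y\setminus W_i$ by Claim \ref{c4}. So Lemma \ref{groups} gives $q=O(1)$.

By stability no set in $\partial G$ lies in $B_s$. It follows that both $G$ and the link of $s+1$ in $G$ have bounded matching number. Applying Lemma \ref{shadow} to these two graphs, we obtain
\[
g=O\Big(\binom{|X|-2}{k-2}\Big)=O(kL/n)=o(L).
\]
Thus $\ell\le(1+o(1))L$.

The graph $H-[s-1]$ has cover number at least $2$. If it were intersecting, the Hilton--Milner theorem would give $e(H)\le|HM^k_{n,s}|$. So it has two disjoint edges. One of them is an edge $f$ of $G$, and the other contains a $(k-1)$-subset of $Y=X\setminus f$ that is not in $B_s$. Let $\beta_i$ be the density of $B_i$ in $Y$. By Claim \ref{c4} with $r=1$, we have $\beta_s\ge\beta_{s-1}\ge c$ for a constant $c>0$. Since $\sum_i\beta_i\le1+o(1)$,
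\[
\beta_s\le1-c+o(1)\qquad\text{and}\qquad\beta_1+\dots+\beta_{s-1}\le1-c+o(1).
\]
Choose $R:=\lfloor|Y|/(k-1)\rfloor$ disjoint $(k-1)$-subsets of $Y$ at random. Here $R\ge s$ and $R\to\infty$. By Lemma \ref{var}, the events that two given ones lie in $B_s$ have covariance $O(k/n)=o(1)$. So by Chebyshev's inequality, with probability $1-o(1)$ one of the $R$ sets is not in $B_s$. Call it $P_s$, and select distinct $P_1,\dots,P_{s-1}$ at random from the other $R-1$ sets. The probability that $P_i\in B_i$ for some $i<s$ is at most
\[
\frac R{R-1}(\beta_1+\dots+\beta_{s-1})\le1-c+o(1).
\]
Hence some outcome contradicts \eqref{rain}.
\end{proof}

\section{Graphs close to $D^k_{n,s}$}

We use Kleitman's observation \cite{K68}, proved by taking a random partition: a $k$-graph on $kr$ vertices with no perfect matching has at least $\frac1r\binom{kr}k=\binom{kr-1}{k-1}$ non-edges.

\begin{lm}\label{clique}
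Let $t\le s$ and $|\cD|\ge(1-o(1))|\cA|$. Let $H\not\subseteq\cD$ be a stable $k$-graph on $[n]$ with $\nu(H)\le s$ and $|\cD\setminus H|=O(L')$. Then $e(H)\le\max\{|E^k_1(n,s)|,|E^k_2(n,s)|\}$ for all sufficiently large $n$.
\end{lm}

\begin{proof}
Put $M:=\cD\setminus H$, $\ell:=|M|$ and $g:=|H\setminus\cD|$. Suppose that the conclusion fails along a subsequence, so that
\begin{equation}\label{delta}
\ell-g<\Delta:=|\cD|-\max\{|E^k_1(n,s)|,|E^k_2(n,s)|\}<L'.
\end{equation}
For $1\le i\le k$, let $T_i$ consist of the $(k-i)$-subsets $P$ of $[N]$ with $P\cup[N+1,N+i]\in H$; it is empty if $i>t$. Let $\varphi_i$ be its density. Each $T_i$ is stable, and $[k-1]\in T_1$. Adding a vertex of $[N]$ to a member of $T_{i+1}$ gives a member of $T_i$, so $\varphi_1\ge\varphi_2\ge\cdots$. An edge with $i$ vertices outside $[N]$ meets $[N]$ in a member of $T_i$. Therefore
\begin{equation}\label{gain}
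g\le\varphi_1\Big(\binom nk-|\cD|\Big)\qquad\text{and}\qquad g\le t\,e(T_1)+\varphi_2\binom nk .
\end{equation}

\begin{cla}\label{c5}
Let $P\in T_1$ and $Y:=[N]\setminus P$. Then $e(M[Y])=L'+h$ with $h\ge0$. If $s\ge3$, $N\in Y$ and $h=o(L')$, then all but $O(h)$ of the $L'$ $k$-subsets of $Y$ containing $N$ lie in $M$.
\end{cla}

The stable graph $H[Y]$ has $ks$ vertices and no perfect matching, so $h\ge0$. For the second statement, apply Theorem \ref{ling} with parameters $(ks,k,s-1)$. By Lemma \ref{est}(ii) we have $|H^k_{ks,s-1}|<0.995\binom{ks-1}k$, while $e(H[Y])=\binom{ks-1}k-h$. So $H[Y]$ differs in $O(h)$ edges from the complete graph on $Y\setminus\{N\}$. This proves the claim.

\medskip
\noindent\textbf{Case 1.} $k^2/n\to\infty$.

Lemma \ref{few} applies to $T_1$ and $M$ with $\Lambda=L'$. By \eqref{gain} and Lemma \ref{est}(iv), we get $g=O(s\,e(T_1))=o(L'/n)$. By \eqref{delta} and Claim \ref{c5}, each member of $T_1$ meets fewer than $g$ members of $M$.

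Suppose that $T_1=\{[k-1]\}$, or that $s=2$ and $T_1\subseteq\binom{[k]}{k-1}$. Then $T_2$ is empty, so $\ell-g\ge L'-t\,e(T_1)\ge\Delta$, contrary to \eqref{delta}. By stability it follows that $[k-2]\cup\{k\}\in T_1$, and that $[k-2]\cup\{k+1\}\in T_1$ if $s=2$.

If $s\ge3$, apply Claim \ref{c5} to $P=[k-1]$, for which $h<g$. It shows that at least $\binom{ks-2}{k-2}-O(g)\ge L'/n-O(g)>g$ members of $M$ contain both $k$ and $N$. This is a contradiction.

If $s=2$, then fewer than $2g$ members of $M$ meet $\{k,k+1\}$. But there are $\binom{2k-2}{k-1}\ge L'/2$ partitions of $[k,N]$ into two $k$-sets that separate $k$ from $k+1$, and each of them has a part in $M$. This is again a contradiction.

\medskip
\noindent\textbf{Case 2.} $k^2=O(n)$.

Here $k=O(s)$, $s\to\infty$, $L'=\Theta(U)$ and $|\cD|=(1+o(1))sU$. So $M$ has density $O(1/s)$ in $[N]$. Put $x:=t/s$ and $\kappa:=(k-1)/k$. By Lemma \ref{est}(iii) we have $x\le0.55$. The size of $E^k_1(n,s)$ gives
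\begin{equation}\label{delta2}
\Delta\le\binom{N-2}{k-1}-t\binom{N-2}{k-2}=(1-\kappa x+o(1))U.
\end{equation}
Let $J$ be the link of $N$ in $M$, and let $M_0:=M-\{N\}$. Our aim is to prove that $e(M_0)=o(U)$.

Let $r\ge1$ be fixed and $i\in\{1,2\}$, with $r=1$ if $i=2$. Let $Z$ be obtained from $[N]$ by deleting $r$ disjoint members of $T_i$. Then $\nu(H[Z])\le s-r$. For $i=2$ this is immediate. For $i=1$, a larger matching would extend to a perfect matching of $H[[N+1]]$, by adding one unused vertex to each deleted set. As $|Z|=k(s-r+1)-1+ir$, Theorem \ref{emc} and Lemma \ref{est}(i) show that
\begin{equation}\label{dens}
\text{$M$ has density at least $(ir-o(1))/s$ in $Z$.}
\end{equation}
Split a maximum matching of $T_1$ into groups of size $r$, discarding the remainder, where $r$ is a sufficiently large constant. Lemma \ref{groups} and \eqref{dens} show that there are $O(\log s)$ groups. So $\nu(T_1)=O(\log s)$, and hence also $\nu(T_2)=O(\log s)$.

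Call a vertex \emph{dense} in $T_i$ if its link in $T_i$ has density at least $s^{-1/2}$. The dense vertices form an initial segment of $[N]$.

\begin{cla}\label{c6}
Let $i,r$ be as above, and suppose that the vertex $r$ is dense in $T_i$. Then $Z$ can be chosen so that $N\in Z$, the density of $M$ in $Z$ is at most $\ell/|\cD|+o(1/s)$, and the density of $J$ in $Z\setminus\{N\}$ is at most $e(J)/U+o(1)$. In particular, $\ell\ge(ir-o(1))U$.
\end{cla}

Let $V:=[r+1,N-1]$, and let $F$ be the link of $r$ in $T_i$, restricted to $V$. Its density is at least $s^{-1/2}-O(1/s)$. Restricting $M_0$ and $J$ to $V$ multiplies their densities by at most $1+O(1/s)$.

Delete a random $(k-i-1)$-subset of $V$. By Lemma \ref{var} and Chebyshev's inequality, with probability $1-O(s^{-0.8})$ the density of $F$ falls by at most one half, that of $M_0$ rises by at most $s^{-1.1}$, and that of $J$ rises by at most $s^{-0.1}$. Since $s^{-0.8}=o(s^{-1/2})$, some edge of $F$ has these three properties. Delete it and repeat, $r$ times in all. Adding the vertices $1,\dots,r$ to the deleted sets, one to each, gives $r$ disjoint members of $T_i$.

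The density of $M$ in the resulting set $Z$ is the average of the final densities of $M_0$ and $J$, where $J$ has weight $k/|Z|=(1+o(1))k/N$. This gives the stated bounds, and the last assertion follows from \eqref{dens}. Claim \ref{c6} is proved.

\medskip
Let $j$ be the number of vertices dense in $T_1$. By Claim \ref{c6} it is bounded, so we may assume that it is constant. Applying Lemma \ref{shadow} to $T_1-[j]$, we get
\[
e(T_1)\le\big(j+O(s^{-1/2}\log s)\big)\binom{N-1}{k-2}.
\]
Hence \eqref{gain} and Lemma \ref{est}(iv) give
\begin{equation}\label{gain2}
g\le\big(j\kappa(\ee^x-1)+o(1)\big)U.
\end{equation}
Suppose that $j\ge2$, or that the vertex $1$ is dense in $T_2$. Then $\ell\ge(\max\{j,2\}-o(1))U$ by Claim \ref{c6}. For $0\le x\le0.55$ we have $\ee^x-1<1$ and $0\le 2(\ee^x-1)-x<0.92$. So
\[
\ell-g\ge\big(2-2\kappa(\ee^x-1)-o(1)\big)U\ge(1.08-\kappa x-o(1))U,
\]
contrary to \eqref{delta} and \eqref{delta2}. Thus $j\le1$ and no vertex is dense in $T_2$. By Lemma \ref{shadow}, the latter implies $\varphi_2=o(1/s)$.

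If $j=0$, then $g=o(U)$ by \eqref{gain2}, so $\ell\le L'+o(U)$. Claim \ref{c5} with $P=[k-1]$ gives $e(J)\ge L'-o(U)$.

If $j=1$, the second bound in \eqref{gain} gives $g\le(\kappa x+o(1))U$. So $\ell\le(1+o(1))U$ by \eqref{delta} and \eqref{delta2}. The set $Z$ from Claim \ref{c6} with $i=r=1$ then has $e(M[Z])\le(1+o(1))L'$. By Claim \ref{c5}, $J$ has density $1-o(1)$ in $Z\setminus\{N\}$, and so $e(J)\ge(1-o(1))U$.

In both cases $e(M_0)=\ell-e(J)=o(U)$. Since $\binom{k(s-1)-1}{k-1}=\Theta(U)$, Kleitman's observation shows that every subset of $[N-1]$ of size $ks$ or $k(s-1)$ spans a perfect matching in $H$. As $\nu(H)\le s$, it follows that no edge has two or more vertices outside $[N-1]$, and that any two edges leaving $[N-1]$ intersect.

Thus the non-empty links of the vertices $N,\dots,n$ are $(k-1)$-graphs on $[N-1]$ that satisfy the hypothesis of Theorem \ref{sfq}. There are at most $t+1$ of them, and at least two because $[k-1]\in T_1$. Therefore
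\[
e(H)\le\binom{N-1}k+\max\Big\{U-L'+t,\ (t+1)\binom{N-2}{k-2}\Big\}=\max\{|E^k_2(n,s)|,|E^k_1(n,s)|\},
\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{maink}}

Suppose that there is a sequence of counterexamples $H$ with $n\to\infty$. We may assume that $t>s$ throughout or that $t\le s$ throughout.

First let $t>s$. Then $e(H)>|HM^k_{n,s}|>|\cA|-L$. By Lemma \ref{reduce}(i), we may replace $H$ by a stable graph with $\nu(H)\le s<\tau(H)$ and at least as many edges. By Lemma \ref{cover}, it suffices to show that $|\cA\setminus H|=O(L)$. If $s$ and $k^2/n$ are bounded, this holds because $|\cA|\le s\binom{n-1}{k-1}=O(L)$. So we may assume that $s\to\infty$ or $k^2/n\to\infty$. Then $k+s\to\infty$, and
\[
L/|\cA|\le\min\{1/s,\ \ee^{-k(k-1)/n}\}=o(1).
\]
By Lemma \ref{est}(iii), $|\cA|\ge1.03|\cD|$. Hence the graph $T$ given by Theorem \ref{ling} satisfies $|H\triangle T|=O(L)$, and its size shows that $T=\cA$, as required.

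Now let $t\le s$. Then $k+s\to\infty$, and $L\le L'\le\ee L$ and $L'=o(|\cD|)$ by Lemma \ref{est}(iv). We have
\[
e(H)>\max\{|\cA|-L,\ |\cD|-L'\}.
\]
By Lemma \ref{reduce}(ii), we may assume that $H$ is stable, that $H\not\subseteq\cD$, and that $\tau(H)>s$ or $H\subseteq\binom{[N+1]}k$. The second alternative also implies $\tau(H)>s$, because $|H^k_{N+1,s}|<0.995|\cD|<e(H)$ by Lemma \ref{est}(ii).

Theorem \ref{ling} gives $T\in\{\cA,\cD\}$ with $|H\triangle T|=O(L)$. In particular $|T|\ge(1-o(1))\max\{|\cA|,|\cD|\}$. If $T=\cD$, then Lemma \ref{clique} gives a contradiction. If $T=\cA$, then $t\ge\max\{2,(s+1)/9\}$ by Lemma \ref{est}(ii), and Lemma \ref{cover} gives a contradiction.\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}
If $H$ has at most $N$ non-isolated vertices, then $e(H)\le|\cD|$. So assume that it has more. For $s=1$, use the Hilton--Milner theorem if $n>2k$ and Kleitman's observation if $n=2k$. For $s\ge2$, apply Theorem \ref{maink}. If $t>s$ we are done. If $t\le s$, then $t\binom{N-2}{k-2}\le\binom{N-2}{k-1}$ and $kt\le\binom{ks-1}{k-1}$, so both $E^k_1(n,s)$ and $E^k_2(n,s)$ have at most $|\cD|$ edges.\qed

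\end{document}
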